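# Homogenization of Hamilton–Jacobi equations with general mixing noise: the sharp threshold and the critical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hamilton–Jacobi equations that oscillate in space at scale $\varepsilon$ and are driven by noise refreshed at time scale $\varepsilon^{2\gamma}$. For $\gamma<1/2$ we identify the limit for general, possibly continuous and dependent, noise laws in every dimension. It solves a stochastic Hamilton–Jacobi equation driven by a Brownian motion that is in general infinite dimensional. At $\gamma=1/2$, under a stability condition, a second, deterministic effective Hamiltonian appears. For $1/2<\gamma<1$ a deterministic equation governs the solution on a shorter time scale. The threshold $1/2$ is sharp already for two Rademacher noises.

## 1. Introduction

### Known results

Seeger [S2] studied
$$u^\varepsilon_t+\varepsilon^{-\gamma}\sum_{i=1}^m H^i(Du^\varepsilon,x/\varepsilon)\,\xi^i(t/\varepsilon^{2\gamma})=0 .$$
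His main theorem for several noises [S2, Theorem 4.1] assumes that the $H^i$ are periodic, that the $\xi^i$ take independent Rademacher values on unit intervals, and that each $\sum_i\xi^iH^i$ is, up to sign, convex and coercive. Then $u^\varepsilon$ converges in law to the solution of an equation driven by $2^{m-1}$ Brownian motions. This holds for $\gamma<1/6$, and for $\gamma<1/2$ in dimension one and in some two-dimensional cases.

Inserting the later $O(\varepsilon)$ homogenization rate of Tran and Yu [TY], which builds on Burago [Bu], into his proof gives $\gamma<1/2$ in all dimensions. The proof also adapts to centred noise with finitely many values. We regard both extensions as known.

Two problems remain.

1. *General noise laws.* The difficulty is described in [S2, §4.1]. The effective Hamiltonian is nonlinear in $\xi$, so finitely many Brownian motions no longer suffice. The well-posedness results of Lions and Souganidis [LS], and their extension with Seeger [LSS], concern finitely many paths.
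2. *The range $\gamma\ge1/2$.* Here the sum of the optimal one-step errors no longer tends to zero.

We address both. As in [S2, §4], the noise is piecewise constant in time. We do not treat $\gamma\geq 1$.

### Setting

Let $\mathcal H$ be the set of continuous $H:\mathbb R^d\times\mathbb T^d\to\mathbb R$ such that, for a sign $\sigma=\sigma(H)$, the function $\sigma H(p,y)$ is convex and uniformly coercive in $p$. The effective Hamiltonian $\bar H(p)$ is the unique constant for which $H(p+D\chi,y)=\bar H(p)$ has a periodic viscosity solution $\chi$, called a corrector. Put
$$\Lambda_L(H)=\max_{|p|\le L,\,y}|H|,\qquad R_L(H)=\max\Big\{|q|:\ \min_y\sigma H(q,y)\le\max_{|p|\le L,\,y}\sigma H(p,y)\Big\}.$$

Let $(H_k)_{k\in\mathbb Z}$ be a stationary random sequence in $\mathcal H$, and let $u_0\in UC(\mathbb R^d)$. We study
$$u^\varepsilon_t+\varepsilon^{-\gamma}H_{\lceil t/\varepsilon^{2\gamma}\rceil}(Du^\varepsilon,x/\varepsilon)=0,\qquad u^\varepsilon(\cdot,0)=u_0, \tag{1}$$
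under the following standing assumptions.

* **(A1)** $\sum_n\rho(n)<\infty$, where $\rho(n)$ is the maximal correlation between $(H_k)_{k\le0}$ and $(H_k)_{k\ge n}$.
* **(A2)** $\mathbb E\Lambda_L(H_1)^q<\infty$ and $\mathbb ER_L(H_1)^s<\infty$ for all $L,q>0$ and $0<s<1$.
* **(A3)** $\mathbb E\bar H_1(p)=0$ for all $p$.

Since $\overline{-H}=-\bar H$ on $\mathcal H$ (see [S1]), (A3) holds whenever $H_1$ and $-H_1$ have the same law. Thus Seeger's setting is included. So is $\xi^1_k|p|+\xi^2_kf(y)$ with independent standard Gaussian coefficients, for which $R_L\le L+|\xi^2_k/\xi^1_k|\operatorname{osc}f$.

A *driver* is a continuous function $X(p,t)$ with $X(\cdot,0)=0$. If $X$ is piecewise linear in $t$, let $U[X]$ be the viscosity solution of $u_t+\partial_tX(Du,t)=0$ with datum $u_0$. Write $X^\pi$ for the linear interpolation of $X$ along a time partition $\pi$. Set
$$A_n(p,t)=n^{-1/2}\int_0^{nt}\bar H_{\lceil s\rceil}(p)\,ds ,$$
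and let $W$ be the continuous centred Gaussian field with
$$\mathbb E\,W(p,t)W(q,s)=(t\wedge s)\sum_{k\in\mathbb Z}\mathbb E\big[\bar H_0(p)\bar H_k(q)\big].$$
Convergence in law, written $\Rightarrow$, refers to the locally uniform topology.

### New results

**Theorem A (general noise).**

(i) Almost surely, for every $K\in C(\mathbb R^d)$ and $T>0$, the functions $U[W^\pi+tK]$ converge uniformly on $\mathbb R^d\times[0,T]$ as the mesh of $\pi$ tends to zero. We denote the limit by $U[W+tK]$ and call it the solution of
$$du+K(Du)\,dt+W(Du,\circ dt)=0,\qquad u(\cdot,0)=u_0. \tag{2}$$

(ii) If $0<\gamma<1/2$, then $(u^\varepsilon,A_{\varepsilon^{-2\gamma}})\Rightarrow(U[W],W)$.

By (i), this solution is the Lions–Souganidis solution whenever their theory applies. In general that theory does not apply. Take $d=1$ and independent copies of $\xi^1|p|+\xi^2\cos2\pi y$, with $\xi^1$ Rademacher and $\xi^2$ independent and uniform on $[-1,1]$. Then $\bar H=\xi^1\max(|p|,|\xi^2|)$, and $\partial_pW$ is a Brownian sheet for $0<p<1$. So $W$ has infinite rank, and $W(\cdot,t)$ is not a difference of convex functions.

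To describe $\gamma\ge1/2$, let $S_H(t)$ be the solution semigroup of $u_t+H(Du,y)=0$, and let $l_p(y)=p\cdot y$. Define a semigroup on $C(\mathbb T^d)$ by
$$\mathcal T^t_{H,p}\psi=S_H(t)[l_p+\psi]-l_p+t\bar H(p),$$
and put
$$\Theta^\tau_m(p)=\mathcal T^\tau_{H_m,p}\cdots\mathcal T^\tau_{H_1,p}0,\qquad K_\tau(p)=-\lim_{m\to\infty}\frac1m\,\mathbb E\max_{\mathbb T^d}\Theta^\tau_m(p).$$
Call $H$ *stable at $p$* if, for every $\psi$, the functions $\mathcal T^t_{H,q}\psi$ converge uniformly as $(q,t)\to(p,\infty)$. Consider the condition

* **(S)** For each $p$, almost surely $H_1$ is stable at $p$.

**Theorem B (supercritical and critical scaling).** Assume also that $\mathbb ER_L(H_1)<\infty$ for all $L$. Then $K_\tau$ is well defined and continuous for all large $\tau$.

(i) If $1/2<\gamma<1$ and $\tau=\varepsilon^{\gamma-1}$, then for every $T$,
$$\mathbb E\sup_{\mathbb R^d\times[0,T]}\big|u^\varepsilon(x,\varepsilon^{2\gamma-1}t)-U[tK_\tau](x,t)\big|\to0 .$$

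(ii) Under (S), $K_\tau$ converges locally uniformly to a function $K$ as $\tau\to\infty$. If $\gamma=1/2$, then $(u^\varepsilon,A_{1/\varepsilon})\Rightarrow(U[W+tK],W)$.

(iii) Suppose $H_1$ is almost surely strictly convex or strictly concave in $p$. Then (S) holds if $d=1$. It holds in every dimension if $H_1=H^0+V(y)$, where $V$ is independent of $H^0$ and Gaussian with full support in $C(\mathbb T^d)$.

Condition (S) cannot simply be dropped from (ii); see the remark in Section 6.

**Theorem C (sharpness).** Let $d\ge1$, and let $G:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $G(0)=0$. There are $f\in C^\infty(\mathbb T)$ and $\kappa>0$ with the following property. Let $H_k=\xi^1_kG(|p|)+\xi^2_kf(y_1)$ with independent Rademacher coefficients, and let $u_0(x)=x_1$. Then for $1/2\le\gamma<1$ and $t>0$, almost surely,
$$u^\varepsilon(x,t)=x_1-A_{\varepsilon^{-2\gamma}}(e_1,t)+\varepsilon^{1-2\gamma}\big(\kappa t+o(1)\big).$$

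For $G(r)=r$ this satisfies the hypotheses of [S2, Theorem 4.1]. The conclusion of that theorem therefore fails at $\gamma=1/2$ in every dimension, and $u^\varepsilon(x,t)\to+\infty$ in probability for $1/2<\gamma<1$. Unlike in the blow-up example of [S2, Theorem 1.3], the effective Hamiltonian here is centred. For $G(r)=r^2$ and $d=1$, Theorem C shows that the drift in Theorem B(ii) can be nonzero.

## 2. Deterministic tools

Write $S^\varepsilon_H(t)$ and $\bar S_H(t)$ for the semigroups with Hamiltonians $H(p,x/\varepsilon)$ and $\bar H(p)$. We use the following standard facts, together with the control formula and qualitative periodic homogenization; see [T].

* Solution operators are monotone and commute with constants, so they are contractions in the supremum norm. Translation invariant ones do not increase $\operatorname{Lip}(g-l_p)$, for any $p$.
* The map $u\mapsto-u$ replaces $H$ by $\check H(p,y)=-H(-p,y)$, and exchanges the convex and concave cases.
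* *Finite speed.* Fix finitely many Hamiltonians in $\mathcal H$ and a Lipschitz bound on the data. Along a fixed finite composition of their semigroups, solutions have a Lipschitz bound independent of $\varepsilon$ and of the durations. Hence, for some $c$, two solutions differ at $x$ after total time $t$ by at most the largest difference of their data on $B(x,ct)$.

By contraction, it suffices to prove Theorems A and B for Lipschitz $u_0$. Fix an integer $T$ and an arbitrary $L>\operatorname{Lip}(u_0)$. Write $B=\{|p|\le L\}$ and $R_k=R_L(H_k)$.

We first need the Tran–Yu estimate with an explicit constant. The proof follows [Bu, TY].

**Lemma 1.** If $H\in\mathcal H$ and $\operatorname{Lip}(g)\le L$, then $\|S_H^\varepsilon(t)g-\bar S_H(t)g\|_\infty\le C_dR_L(H)\,\varepsilon$ for all $t$, where $C_d$ depends only on $d$.

*Proof.* By symmetry and scaling, take $H$ convex and $\varepsilon=1$. Put $R=R_L(H)$ and $u=S_H(t)g$. Comparison and the semigroup property give $u_t\ge-\max_{B\times\mathbb T^d}H$, so $|Du|\le R$.

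Let $\mathcal L(v,y)=\max_{|q|\le R}(q\cdot v-H(q,y))$, and let $a_t(x,y)$ be the infimum of the $\mathcal L$-action over curves from $x$ to $y$ in time $t$. Then
$$u(y,t)=\inf_x\,\{g(x)+a_t(x,y)\}.$$
For "$\le$", mollify the inequality $u_t+v\cdot Du\le\mathcal L(v,y)$ and integrate along curves. For "$\ge$", use the control formula for $H+(|q|-R)_+^2$. This Hamiltonian has the same solution $u$, and its Lagrangian is at least $\mathcal L$.

The function $\mathcal L$ is $R$-Lipschitz in $v$, and $\mathcal L-R|v|$ is bounded. Speeding up a curve slightly and appending a fast straight segment shows that $a_t$ is $R$-Lipschitz in each endpoint. Put $a(t,z)=a_t(0,z)$. By periodicity,
$$|a_t(x,y)-a(t,y-x)|\le\sqrt d\,R,\qquad a(t+s,z+z')\le a(t,z)+a(s,z')+\sqrt d\,R .$$

Burago's lemma (see [TY, §2]) states that a continuous path in $\mathbb R^{d+1}$ can be cut into at most $d+3$ pieces, forming two groups with equal total increments. Apply it to the space-time graph of a curve from $(0,0)$ to $(2t,2z)$. With the last display, this gives $|a(2t,2z)-2a(t,z)|\le C_dR$.

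Iterating, $|a(t,z)-2^{-k}a(2^kt,2^kz)|\le C_dR$. Hence $\|S_H(t)g-S_H^{2^{-k}}(t)g\|_\infty\le C_dR$, with a larger $C_d$. Let $k\to\infty$. ∎

For finitely supported probability measures on $B$, write $\mu\succeq\nu$ if $\langle\mu-\nu,g\rangle\ge0$ for every convex $g:B\to\mathbb R$. A *chain* is a piecewise constant family $(\mu_s)_{s\le T}$ of such measures with $\mu_s\succeq\mu_{s'}$ for $s\le s'$. For a piecewise linear driver define
$$\|X\|_*=\sup_{t\le T}\ \sup_{\text{chains}}\Big|\int_0^t\langle\mu_s,\partial_sX(\cdot,s)\rangle\,ds\Big| .$$
Constant Dirac chains show that $\sup_{B\times[0,T]}|X|\le\|X\|_*$. We write $X_I$ for the increment of $X$ over a time interval $I$.

**Lemma 2.** For piecewise linear drivers, $|U[X]-U[X']|\le\|X-X'\|_*$ on $\mathbb R^d\times[0,T]$.

*Proof.* We double variables as in [LS]. Put $Y=X-X'$, and let $\Phi$ solve $\Phi_t+\partial_tY(D\Phi,t)=0$ with $\Phi(x,0)=L|x|$. The equation
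$$z_t+\partial_tX(D_xz,t)-\partial_tX'(-D_yz,t)=0$$
has $U[X](x,t)-U[X'](y,t)$ as a subsolution and $\Phi(x-y,t)$ as a solution. By comparison, $(U[X]-U[X'])(x,t)\le\Phi(0,t)$.

Split $[0,t]$ into consecutive intervals $I_1,\dots,I_N$ on which $Y$ is linear. Hopf's formula for convex data gives $\Phi(0,t)=-\min_B\phi_N$, where $\phi_0=0$ and $\phi_k$ is the convex envelope on $B$ of $\phi_{k-1}+Y_{I_k}$.

Let $\mu_{N+1}$ be the Dirac mass at a minimizer of $\phi_N$. Given $\mu_{k+1}$, split each of its atoms into a finite convex combination that realizes the envelope $\phi_k$. This gives $\mu_k\succeq\mu_{k+1}$ with $\langle\mu_{k+1},\phi_k\rangle=\langle\mu_k,\phi_{k-1}+Y_{I_k}\rangle$. Thus
$$\Phi(0,t)=-\sum_k\langle\mu_k,Y_{I_k}\rangle\le\|Y\|_* .$$
Now exchange $X$ and $X'$. ∎

The splitting argument is familiar from games with incomplete information; compare [CR].

The next lemma reduces the comparison of two schemes to $C^{1,1}$ data. It uses the Lasry–Lions regularization [LL], in the spirit of Ilmanen's insertion lemma. Let $\mathcal C(L,\eta)$ be the set of $f\in C^1(\mathbb R^d)$ with $|Df|\le L$ and $\operatorname{Lip}(Df)\le1/\eta$.

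**Lemma 3.** Let $P_k,Q_k$ be monotone maps on Lipschitz functions that commute with constants, with $Q_k$ translation invariant. Put $e_k=\sup_{f\in\mathcal C(L,\eta)}\sup_x(P_kf-Q_kf)_+(x)$. If $\operatorname{Lip}(g)\le L$, then
$$P_N\cdots P_1g\le Q_N\cdots Q_1g+L^2\eta+\sum_{k\le N}e_k .$$
The analogous lower bound holds with $(Q_kf-P_kf)_+$.

*Proof.* Suppose that $\operatorname{Lip}(v)\le L$ and
$$u(x)-v(y)\le|x-y|^2/(4\eta)+c\quad\text{for all }x,y. \tag{3}$$
This holds for $u=v=g$ and $c=L^2\eta$. The function
$$f(z)=\sup_x\inf_y\Big\{v(y)+\frac{|x-y|^2}{4\eta}-\frac{|x-z|^2}{2\eta}\Big\}$$
belongs to $\mathcal C(L,\eta)$ by [LL]. For every $h\in\mathbb R^d$,
$$u\le f(\cdot+h)+\frac{|h|^2}{2\eta}+c,\qquad v\ge f(\cdot-h)-\frac{|h|^2}{2\eta}.$$
The first inequality follows from (3), and the second from $|x-y|^2\le2|x-z|^2+2|z-y|^2$. Therefore
$$P_ku(x)-Q_kv(y)\le Q_kf(x+h)-Q_kf(y-h)+|h|^2/\eta+c+e_k .$$
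Taking $h=(y-x)/2$ gives (3) for $P_ku$ and $Q_kv$, with constant $c+e_k$. Induct, and set $x=y$. For the lower bound, conjugate all maps by $u\mapsto-u$. ∎

## 3. Proof of Theorem A

By (A1) and monotonicity, $\rho(n)=O(1/n)$. Shao's Rosenthal inequality for $\rho$-mixing sequences [Sh] then gives, for $q\ge2$ and centred $\varphi(H_1)\in L^q$,
$$\Big\|\sum_{k=1}^N\varphi(H_k)\Big\|_q\le C_q\big(N^{1/2}\|\varphi(H_1)\|_2+N^{1/q}\|\varphi(H_1)\|_q\big). \tag{4}$$
The same holds for functions of consecutive disjoint blocks of a fixed length. By the central limit theorem under (A1) [Bi, §19], the finite-dimensional distributions of $A_n$ converge to those of $W$.

Let $\hat H_k=\sigma(H_k)\bar H_k$, which is convex, and let $Z_k=\|\hat H_k\|_{C^{0,1}(B)}$. By convexity $Z_k\le C\Lambda_{L+1}(H_k)$, so $Z_k$ has all moments. Define $\hat A_n$ like $A_n$, with $\hat H_k-\mathbb E\hat H_1$ in place of $\bar H_k$.

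We measure regularity in $p$ against the deterministic Lipschitz convex function
$$\Psi(p)=|p|^2+\mathbb E\big[(1+Z_1)\hat H_1(p)\big].$$
A *Jensen functional* has the form $JF=\sum_{i=0}^d\lambda_iF(p_i)-F(\sum_i\lambda_ip_i)$, where $p_i\in B$ and $(\lambda_i)$ is a probability vector. For $h>0$ put
$$[F]_h=\sup_J\frac{|JF|}{h+J\Psi}.$$
The functions $g=[F]_h\Psi\pm F$ satisfy $Jg\ge-h[F]_h$. By Carathéodory's theorem they lie within $h[F]_h$ of their convex envelopes. Hence
$$|\langle\mu-\nu,F\rangle|\le[F]_h\big(h+\langle\mu-\nu,\Psi\rangle\big)\qquad\text{if }\mu\succeq\nu. \tag{5}$$

Convexity improves the variance of Jensen functionals. By Cauchy–Schwarz,
$$0\le J\hat H_1\le Z_1(J|\cdot|^2)^{1/2}\le Z_1(J\Psi)^{1/2}.$$
Consequently
$$\mathbb E(J\hat H_1)^2\le(J\Psi)^{1/2}\,\mathbb E[Z_1J\hat H_1]\le(J\Psi)^{3/2},\qquad\|J\hat H_1\|_q\le C_q(J\Psi)^{1/2}. \tag{6}$$
The exponent $3/2>1$ is what makes the dyadic sums below converge, in every dimension.

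**Lemma 4.** Let $X\in\{A_n,\hat A_n,W\}$ and $h=2^{-j}\le1$, with $h\ge n^{-2/3}$ in the first two cases. Then
$$\mathbb E\max_I\big(\|X_I\|_{C^{1/2}(B)}+[X_I]_h\big)\le Ch^{1/5},$$
where $I$ ranges over the dyadic intervals of length $h$ in $[0,T]$, and $C$ is independent of $n$ and $h$.

*Proof.* Let $\ell$ be a finite linear combination of point evaluations. We have $nh\ge1$ and $n^{-1/2}(nh)^{1/q}\le h^{3/4-1/(2q)}$. So (4) gives
$$\|\ell X_I\|_q\le C_qh^{-1/(2q)}\big(h^{1/2}\|\ell\hat H_1\|_2+h^{3/4}\|\ell\hat H_1\|_q\big). \tag{7}$$
The at most two fractional summands at the ends of $I$ are absorbed by the last term. For $X=W$, (7) follows from Gaussianity and (A1).

Apply (7) to point evaluations and their differences. Kolmogorov's criterion shows that, for large $q$, the $L^q$ norm of $\|X_I\|_{C^{1/2}(B)}$ is at most $C_qh^{1/4}$.

For $r\ge0$, both $h^{1/2}r^{3/4}$ and $h^{3/4}r^{1/2}$ are at most $h^{1/4}(h+r)$. Hence (6) and (7) give
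$$\|JX_I\|_q\le C_qh^{1/4-1/(2q)}(h+J\Psi).$$

Take an $h^4$-net $\mathcal N$ of the parameters $(p_i,\lambda_i)$, with at most $Ch^{-4(d+1)^2}$ elements. Each $J$ has a neighbour $J'\in\mathcal N$ with $|JF-J'F|\le Ch^2\|F\|_{C^{1/2}}$ for all $F$. Using this for $F=X_I$ and $F=\Psi$, we get
$$[X_I]_h\le C\max_{J'\in\mathcal N}\frac{|J'X_I|}{h+J'\Psi}+Ch\|X_I\|_{C^{1/2}} .$$
A maximum of $N$ random variables has $L^q$ norm at most $N^{1/q}$ times the largest individual norm. Here $N$ is polynomial in $1/h$, so a large $q$ gives the claim. ∎

Let $X^j$ be the interpolation of $X$ on the grid $2^{-j}\mathbb Z$.

**Proposition 5.** For $j\ge0$,
$$\mathbb E\|W^{j+1}-W^j\|_*\le C2^{-j/5},\qquad \mathbb E\|A_n-A_n^j\|_*\le C2^{-j/5}\quad\text{if }2^{-j}\ge n^{-2/3}.$$
In particular $\sup_{n\ge1}\mathbb E\|A_n\|_*<\infty$.

*Proof.* Fix a chain, and let $\mu_I$ denote its average over $I$.

*Consecutive scales.* Let $h=2^{-j-1}$. A dyadic interval of length $2h$, with left and right halves $I^-$ and $I^+$, contributes
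$$\tfrac12\langle\mu_{I^-}-\mu_{I^+},X_{I^-}-X_{I^+}\rangle$$
to $\int\langle\mu_s,\partial_s(X^{j+1}-X^j)\rangle ds$. We have $\mu_{I^-}\succeq\mu_{I^+}$. Since $s\mapsto\langle\mu_s,\Psi\rangle$ is nonincreasing, the numbers $\langle\mu_{I^-}-\mu_{I^+},\Psi\rangle$ sum to at most $\operatorname{osc}_B\Psi$. Use (5), and bound the last, incomplete interval trivially:
$$\|X^{j+1}-X^j\|_*\le(T+\operatorname{osc}_B\Psi)\max_{|I|=h}[X_I]_h+2\max_{|I|=h}\|X_I\|_{C(B)} .$$
Lemma 4 now gives the claim for $W$. It also reduces the claim for $A_n$ to the scale $h=2^{-j}\in[n^{-2/3},2n^{-2/3})$.

*The last scale.* A dyadic interval $I=[a,b]$ of length $h$ contributes $\int_I\langle\mu_s-\mu_I,\partial_sA_n\rangle ds$ to the integral for $A_n-A_n^j$. Both $\mu_s$ and $\mu_I$ lie between $\mu_a$ and $\mu_b$ in the convex order. So $|\langle\mu_s-\mu_I,\bar H_k\rangle|\le\langle\mu_a-\mu_b,\hat H_k\rangle$. The contribution is therefore at most, in absolute value,
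$$\big\langle\mu_a-\mu_b,(\hat A_n)_I+\sqrt n\,h\,\mathbb E\hat H_1\big\rangle\le\big([(\hat A_n)_I]_h+\sqrt n\,h\big)\big(h+\langle\mu_a-\mu_b,\Psi\rangle\big).$$
Here we used (5) and the convexity of $\Psi-\mathbb E\hat H_1$.

Sum over $I$, and use Lemma 4 and $\sqrt n\,h\le2h^{1/4}$. The incomplete interval contributes at most $2\sqrt n\,h\max_{k\le nT+1}Z_k$. Its mean is at most $C_qh^{1/4}n^{1/q}\le Ch^{1/5}$ for large $q$.

The last assertion follows by taking $j=0$. ∎

*Proof of Theorem A(i).* For a piecewise linear driver $X$ we have $\|X^\pi\|_*\le\|X\|_*$. Indeed, integrating a chain against $X^\pi$ up to a point of $\pi$ is the same as integrating its cellwise averages against $X$, and these averages form a chain. Between points of $\pi$ one obtains a convex combination of two such integrals.

For fixed $\pi$, $(W^i)^\pi\to W^\pi$ in $\|\cdot\|_*$ as $i\to\infty$. Hence
$$\|W^\pi-W^j\|_*\le\sum_{i\ge j}\|W^{i+1}-W^i\|_*+\|(W^j)^\pi-W^j\|_* .$$
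The series converges almost surely by Proposition 5. For fixed $j$, the last term tends to zero with the mesh, because the time derivatives converge in $L^1(0,T;C(B))$. So $(W^\pi)$ is Cauchy in $\|\cdot\|_*$, and Lemma 2 gives the result. ∎

*Proof of Theorem A(ii).* We first show that, for every continuous $K$,
$$(U[A_n+tK],A_n)\Rightarrow(U[W+tK],W). \tag{8}$$
Fix $j$. The finitely many increments of $A_n$ on the grid $2^{-j}\mathbb Z$ are tight in $C(B)$ by Lemma 4. They therefore converge jointly in law to those of $W$. The pair $(U[A_n^j+tK],A_n^j)$ depends continuously on these increments, so it converges in law to $(U[W^j+tK],W^j)$.

By Lemma 2 and Proposition 5, removing the superscript $j$ changes either pair by at most $C2^{-j/5}$ in mean, for large $n$. This proves (8); see [Bi, Theorem 3.2].

Now let $n=\varepsilon^{-2\gamma}$. The function $U[A_n]$ stays $L$-Lipschitz in space. Lemma 1 and contraction give
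$$\sup_{\mathbb R^d\times[0,T]}|u^\varepsilon-U[A_n]|\le C_d\,\varepsilon\sum_{k\le nT+1}R_k .$$
For $2\gamma<s<1$, the $s$-th moment of the right side is $O(\varepsilon^{s-2\gamma})$. Together with (8), this finishes the proof. ∎

## 4. Proof of Theorem B(i) and (ii)

In this section $\mathbb ER_1<\infty$. By Lemma 1 and contraction, for $p\in B$,
$$\|\mathcal T^t_{H_k,p}0\|_\infty\le C_dR_k,\qquad\|\Theta^\tau_m(p)\|_\infty\le C_d\sum_{k\le m}R_k. \tag{9}$$
By finite speed, $p\mapsto\Theta^\tau_m(p)$ is Lipschitz on $B$ with constant $C(H_1,\dots,H_m)\,\tau$.

**Lemma 6.** There are $\tau_0$, independent of $L$, and $\omega_m\to0$ such that
$$0\le K_\tau(p)+\tfrac1m\mathbb E\max\Theta_m^\tau(p)\le\omega_m\qquad(p\in B,\ \tau\ge\tau_0). \tag{10}$$
For $\tau\ge\tau_0$, $K_\tau$ is continuous, and $\max$ may be replaced by $\min$ in its definition. Under (S), $K_\tau$ converges locally uniformly to a function $K$.

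*Proof.* By monotonicity and stationarity, $\mathbb E\max\Theta^\tau_m$ is subadditive in $m$ and $\mathbb E\min\Theta^\tau_m$ is superadditive. So $K_\tau$ exists, and $\mathbb E\min\Theta_m^\tau\le-mK_\tau\le\mathbb E\max\Theta^\tau_m$. It remains to bound the oscillation.

Call $k$ *good* if $\sigma(H_k)H_k(q,y)\ge c|q|-1/c$ everywhere. Choose $c>0$ so that this has positive probability, and let $\tau_0=\sqrt d/c$. For a good convex $H_k$, comparison gives
$$S_{H_k}(\tau_0)g(y)\le\min_{|x-y|\le\sqrt d}g(x)+\tau_0/c .$$
Also $\mathcal T^{\tau_0}_{H_k,p}\psi\ge\min\psi-C_dR_k$. Thus $\operatorname{osc}\mathcal T^{\tau_0}_{H_k,p}\psi\le CY_k$ for every $\psi$, where $Y_k=1+R_k+\Lambda_L(H_k)$. The concave case is symmetric.

By (9), any operator $\mathcal T^t_{H_k,p}$ increases the oscillation by at most $2C_dR_k$. Hence, for $\tau\ge\tau_0$,
$$\frac1m\mathbb E\operatorname{osc}\Theta^\tau_m(p)\le\frac Cm\sum_{j=0}^{m-1}\mathbb E\big[Y_0;\ \text{none of }1,\dots,j\text{ is good}\big]=:\omega_m .$$
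This tends to zero by ergodicity and dominated convergence. This proves (10) and the statement about $\min$. It also shows that $K_\tau$ is a locally uniform limit of continuous functions.

Under (S), for each $p$, almost surely $\Theta^\tau_m(q)$ converges to a limit $\Theta^\infty_m(p)$ as $(q,\tau)\to(p,\infty)$. By (9) and (10), $K_\tau(q)$ then has a limit $K(p)$. Since this holds for every $p$, the convergence is locally uniform. Moreover, (10) also holds for $K$ and $\Theta^\infty_m$. ∎

At $\gamma=1/2$, the curvature of the data affects one step at the same order as the correctors do. The next lemma separates the two effects, without assuming that $\bar H$ is differentiable. We write $\mathcal T^\infty_{H,p}$ for the limit in the definition of stability.

**Lemma 7.** Let $H$ be stable at $p$, and let $p_j\to p$, $\tau_j\to\infty$ and $\operatorname{Lip}(g_j-l_{p_j})\le M/\tau_j$. Then for every $\psi\in C(\mathbb T^d)$,
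$$\big\|S_H(\tau_j)[g_j+\psi]-\bar S_H(\tau_j)g_j-\mathcal T^\infty_{H,p}\psi\big\|_\infty\to0 .$$

*Proof.* By contraction we may assume $\psi$ is Lipschitz. The function $\chi=\mathcal T^\infty_{H,p}\psi$ is a fixed point of the semigroup $\mathcal T^t_{H,p}$, hence a Lipschitz corrector. Fix $N$, and let $s=\tau_j/N$. Constants below are independent of $N$ and $j$.

On $B(y,cs)$, the function $g_j-l_{p_j}$ is constant up to $cM/N$. Finite speed and stability give, uniformly in space,
$$S_H(s)[g_j+\psi]=\bar S_H(s)g_j+\chi+O(1/N)+o(1).$$

For the remaining $N-1$ steps of length $s$, apply both bounds of Lemma 3 to
$$P\phi=S_H(s)[l_{p_j}+\phi+\chi]-l_{p_j}-\chi,\qquad Q\phi=\bar S_H(s)[l_{p_j}+\phi]-l_{p_j}.$$
Use the initial function $\bar S_H(s)g_j-l_{p_j}$, the Lipschitz constant $M/\tau_j$, and $\eta=\tau_j^2N^{-1/2}$.

For $\phi\in\mathcal C(M/\tau_j,\eta)$, replace $\phi$ by its tangent plane at the point of evaluation. Finite speed gives
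$$\|P\phi-Q\phi\|_\infty\le\frac{(cs)^2}{\eta}+\sup_{|q-p_j|\le M/\tau_j}\|\mathcal T^s_{H,q}\chi-\chi\|_\infty=c^2N^{-3/2}+o(1).$$
The total error is at most $(M^2+c^2)N^{-1/2}+O(1/N)+o(1)$. Let $j\to\infty$ and then $N\to\infty$. ∎

Put $\delta=\varepsilon^\gamma$, $\tau=\delta/\varepsilon$, and
$$\tilde u^\varepsilon(x,t)=u^\varepsilon(x,\varepsilon^{2\gamma-1}t),\qquad N^\varepsilon=\varepsilon^{\gamma-1/2}A_{1/\varepsilon}.$$
In the new time variable, the $k$-th step lasts $\varepsilon$ and applies $S^\varepsilon_{H_k}(\delta)$.

**Proposition 8.** Suppose that $1/2<\gamma<1$, or that $\gamma=1/2$ and (S) holds. Then
$$\mathbb E\sup_{\mathbb R^d\times[0,T]}\big|\tilde u^\varepsilon-U[N^\varepsilon+tK_\tau]\big|\to0 .$$

*Proof.* The map $H\mapsto\check H$ preserves the hypotheses and, by Lemma 6, replaces $K_\tau(p)$ by $-K_\tau(-p)$. So it suffices to bound $\tilde u^\varepsilon$ from above. We let $\varepsilon\to0$ along a sequence. The suprema below can be taken over countable dense sets, so they are measurable.

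Fix $\eta>0$ and a block length $m$. Set
$$P=S^\varepsilon_{H_m}(\delta)\cdots S^\varepsilon_{H_1}(\delta),\qquad\bar P=\bar S_{H_m}(\delta)\cdots\bar S_{H_1}(\delta).$$
For $f\in\mathcal C(L,\eta)$, put $\Delta_\varepsilon(f,x)=\varepsilon^{-1}(Pf-\bar Pf)(x)$. By Lemma 1, $|\Delta_\varepsilon|\le Y:=C_d\sum_{k\le m}R_k$.

For $(L+1)$-Lipschitz data, the values of $Pf$ and $\bar Pf$ at $x$ depend only on the data in $B(x,c\delta)$. Here $c$ is random but independent of $\varepsilon$. So, when computing these values for small $\varepsilon$, we may replace $f$ by a Lipschitz extension from that ball satisfying
$$\operatorname{Lip}(f-l_p)\le c\delta/\eta,\qquad p=Df(x). \tag{11}$$

Let $b=\tau$ if $\gamma>1/2$, and $b=1$ if $\gamma=1/2$. In both cases $\varepsilon b\le\delta$, $b\delta\to0$, and $b^2\varepsilon=\varepsilon^\beta$ for some $\beta>0$.

**Step 1: a random drift for one block.** We construct $F=F^\varepsilon\in C^2(\mathbb R^d)$, depending only on $H_1,\dots,H_m$, such that:

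(a) $|D^iF|\le Mb^i$ for $i=0,1,2$, with $M$ deterministic and independent of $\varepsilon$;

(b) $\mathbb EF\le-mK_\tau+m\omega_m+1$ on $B$, for small $\varepsilon$;

(c) $\limsup_\varepsilon\mathbb E\sup_{f,x}\big(\Delta_\varepsilon(f,x)-F(Df(x))\big)_+\le1$.

It suffices to find $F^0$ on $B$ with the following properties:

* $|F^0|\le Y$ and $\operatorname{Lip}(F^0)\le Zb$, for a finite random $Z$ independent of $\varepsilon$;
* (b) holds with $1/2$ in place of $1$;
* (c) holds with $0$ in place of $1$.

Indeed, extend $F^0$ by projection onto $B$, set it to zero on $\{Y+Z>M'\}$, and mollify at scale $r/b$. The result $F$ satisfies (a), and
$$\mathbb E\sup_B|F-F^0|\le\mathbb E[Y;\,Y+Z>M']+M'r\le1/2$$
for large $M'$ and then small $r$.

If $\gamma>1/2$, take $F^0(p)=\max\Theta^\tau_m(p)$. Replacing $f$ by its tangent plane at $x$ gives
$$\Delta_\varepsilon(f,x)\le F^0(Df(x))+c^2\delta^2/(\eta\varepsilon),$$
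and $\delta^2/\varepsilon\to0$. The required properties follow from (9), (10) and dominated convergence.

If $\gamma=1/2$, let $\Gamma(p)$ be the upper limit of $\Delta_\varepsilon(f,x)$ as $\varepsilon\to0$ and $Df(x)\to p$, with $f$ and $x$ varying. It is upper semicontinuous on $B$, and $|\Gamma|\le Y$.

Now $\delta=1/\tau$, so by (11) Lemma 7 applies to $g(y)=f(\varepsilon y)/\varepsilon$. Applying it $m$ times shows that $\Gamma(p)\le\max\Theta^\infty_m(p)$ whenever $H_1,\dots,H_m$ are stable at $p$. By (S) and (10), $\mathbb E\Gamma\le-mK+m\omega_m$ on $B$.

The Lipschitz functions $\Gamma_\lambda(p)=\max_{q\in B}(\Gamma(q)-\lambda|p-q|)$ decrease to $\Gamma$ as $\lambda\to\infty$. Since $K$ is continuous and $B$ is compact, some deterministic $\lambda$ satisfies $\mathbb E\Gamma_\lambda\le-mK+m\omega_m+1/4$ on $B$. Take $F^0=\Gamma_\lambda$. The required form of (b) follows from $K_\tau\to K$. That of (c) follows from $F^0\ge\Gamma$, continuity of $F^0$, compactness of $B$ and dominated convergence.

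**Step 2: comparison with a homogeneous equation.** Let $Q$ be the composition of the time-one solution operators for the Hamiltonians $\delta\bar H_k-\varepsilon F/m$, $k=1,\dots,m$. Since $\varepsilon b\le\delta$, the localization (11) also applies to $Q$, after enlarging $c$.

For data satisfying (11), gradients stay within $c\delta/\eta$ of $p$. There $F$ differs from $F(p)$ by $O(b\delta)$. Hence
$$\sup_{f,x}\big|\varepsilon^{-1}(Qf-\bar Pf)(x)-F(Df(x))\big|\to0 ,$$
and this quantity is always at most $2M$. With (c), we obtain
$$\limsup_\varepsilon\varepsilon^{-1}\,\mathbb E\sup_{f,x}(Pf-Qf)_+\le1 .$$

Let $F_i$ be the copy of $F$ built from the $i$-th block of $m$ Hamiltonians. Let $X$ be the driver with $\partial_tX=(F_i-\mathbb EF)/m$ on $((i-1)m\varepsilon,im\varepsilon)$. On each block, the function
$$w^\varepsilon=U\big[N^\varepsilon-t\,\mathbb EF/m-X\big]$$
evolves by the corresponding copy of $Q$.

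Apply Lemma 3 to the at most $T/(m\varepsilon)$ complete blocks. An incomplete block adds at most $\varepsilon(M+C_dm\max_{k\le T/\varepsilon+m}R_k)$. This tends to zero in mean, because the $R_k$ are identically distributed and integrable. Therefore
$$\limsup_\varepsilon\mathbb E\sup(\tilde u^\varepsilon-w^\varepsilon)_+\le L^2\eta+T/m. \tag{12}$$
By Lemma 2, (b) and comparison,
$$w^\varepsilon\le U[N^\varepsilon+tK_\tau]+T(\omega_m+1/m)+\|X\|_*. \tag{13}$$

**Step 3: $\mathbb E\|X\|_*\to0$.** Group $\ell=\lceil\varepsilon^{-\beta/2}\rceil$ consecutive blocks into intervals $I$ of length $h=\ell m\varepsilon$. By (a), the functions $Mb^2|p|^2\pm\partial_tX$ are convex. So freezing a chain at the left end of $I=[a,a']$ changes its integral over $I$ by at most $Mb^2h\langle\mu_a-\mu_{a'},|\cdot|^2\rangle$. Summing,
$$\|X\|_*\le\sum_{I\subset[0,T]}\|X_I\|_{C(B)}+ML^2b^2h+2Mh .$$
The last two terms tend to zero. For the sum, use (4) for blocks at the points of an $\varepsilon$-net of $B$:
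$$h^{-1}\,\mathbb E\|X_I\|_{C(B)}\le C_qM\ell^{-1/2}\varepsilon^{-d/q}+2Mb\varepsilon .$$
This tends to zero when $q$ is large.

Combine (12), (13) and Step 3. Then let $m\to\infty$ and $\eta\to0$. ∎

If $\gamma>1/2$, then $\mathbb E\|N^\varepsilon\|_*\le C\varepsilon^{\gamma-1/2}$ by Proposition 5. Proposition 8 and Lemma 2 give Theorem B(i).

If $\gamma=1/2$, then $\tilde u^\varepsilon=u^\varepsilon$ and $N^\varepsilon=A_{1/\varepsilon}$. Proposition 8, the convergence $K_\tau\to K$ and (8) give Theorem B(ii). ∎

## 5. Proof of Theorem B(iii)

By symmetry, let $H$ be strictly convex, and drop it from the notation. For a continuous, coercive, strictly convex Hamiltonian on the torus, $\mathcal T^t_p\psi$ converges uniformly to a corrector $\chi$ as $t\to\infty$, for each fixed $p$ and $\psi$. This is the theorem of Davini and Siconolfi [DS], following Fathi and Barles–Souganidis. It implies stability at $p$ in two situations.

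*The corrector at $p$ is unique up to constants.* Choose correctors $\chi_q$ at $q$ with $\chi_q(0)=\chi(0)$. By compactness and uniqueness, $\chi_q\to\chi$ as $q\to p$. For $t\ge t_0$,
$$\|\mathcal T^t_q\psi-\chi_q\|_\infty\le\|\mathcal T^{t_0}_q\psi-\chi_q\|_\infty .$$
As $q\to p$, the right side tends to $\|\mathcal T^{t_0}_p\psi-\chi\|_\infty$, which is small for large $t_0$.

*The function $\bar H$ is constant near $p$.* By the control formula, $q\mapsto\mathcal T^t_q\psi(y)$ is then concave near $p$, being an infimum of affine functions. By Lemma 1 it is bounded uniformly in $t$ and $y$. So it is Lipschitz near $p$, uniformly in $t$ and $y$, and stability follows.

**Dimension one.** Write $\{q:H(q,y)\le\bar H(p)\}=[q_-(y),q_+(y)]$. The interval $I=[\int_0^1 q_-,\int_0^1 q_+]$ contains $p$. Integrating convex combinations of $q_\pm$ produces subsolutions, so $\bar H\le\bar H(p)$ on $I$.

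If $p$ is interior to $I$, the convex function $\bar H$ is constant on $I$. Otherwise $p=\int q_+$ or $p=\int q_-$, and every corrector satisfies $p+\chi'=q_+$, respectively $p+\chi'=q_-$, almost everywhere. In both cases $H$ is stable at $p$.

**Gaussian potentials.** We adapt Mañé's genericity idea [M]. Fix $p$, and condition on $H^0$. The map $V\mapsto\overline{H^0+V}(p)$ is Lipschitz on $C(\mathbb T^d)$. By Phelps' theorem [P], a Lipschitz function on a separable Banach space is Gâteaux differentiable almost everywhere for every nondegenerate Gaussian measure. So it suffices to show that differentiability at $V$ forces uniqueness of the corrector for $H=H^0+V$.

Let $\chi_1,\chi_2$ be correctors, and put $g=\chi_1-\chi_2$. Let $c(s)=\overline{H+sg}(p)$, with corrector $w$. For $0<\lambda<1$, convexity shows that $\phi=(1-\lambda)\chi_1+\lambda w$ satisfies
$$H(p+D\phi,y)\le c(0)+\lambda\big(c(s)-c(0)-sg(y)\big)\quad\text{a.e.}$$
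Use mollifications of $\phi$ as test functions for the supersolution $\chi_2$, and pass to the limit. This gives $c(s)\ge c(0)+sg(y_\lambda)$ at some maximum point $y_\lambda$ of $\phi-\chi_2$.

Letting $\lambda\to0$, we get $c(s)\ge c(0)+s\max g$ for all $s\in\mathbb R$. Exchanging the roles of $\chi_1$ and $\chi_2$ gives $c(s)\ge c(0)+s\min g$. If $c'(0)$ exists, then $\max g=\min g$. ∎

## 6. Proof of Theorem C

The solution depends only on $x_1$ and $t$, so we take $d=1$. Write $H_k=\sigma(G(|p|)+af)$, where $\sigma=\xi^1_k$ and $a=\xi^1_k\xi^2_k$ are independent uniform signs.

Choose a smooth $f$ supported, modulo $1$, in intervals of length $\nu$ around $z_1=0$ and $z_{-1}=1/8$. Let it have its unique maximum $G(4)$ at $z_1$ and its unique minimum $-G(2)$ at $z_{-1}$. Put
$$V_a=\max(af)-af,\qquad g_a=G^{-1}(V_a),\qquad d_a(x,y)=\Big|\int_x^yg_a\Big| .$$
The function $V_a\ge0$ vanishes exactly on $z_a+\mathbb Z$. As $\nu\to0$, $g_1\to4$ and $g_{-1}\to2$ in $L^1(\mathbb T)$. We may thus assume $\int_0^1g_a>1$. Define the periodic functions
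$$\chi_a^+(y)=\min_{z\in z_a+\mathbb Z}\{z-y+d_a(z,y)\},\qquad\chi_a^-(y)=\max_{z\in z_a+\mathbb Z}\{z-y-d_a(z,y)\}.$$

**Large-time limits.** We claim that at $p=1$, uniformly as $t\to\infty$,
$$\mathcal T^t\psi\to\begin{cases}\chi_a^++\min(\psi-\chi_a^-),&\sigma=+1,\\[2pt] \chi_a^-+\max(\psi-\chi_a^+),&\sigma=-1.\end{cases} \tag{14}$$
Let $\sigma=+1$, and let $G^*$ be the Legendre transform of $G(|\cdot|)$. By the control formula,
$$S_H(t)[l_1+\psi](y)+t\max(af)=\inf_{x}\ \inf_{\zeta(0)=x,\ \zeta(t)=y}\Big\{x+\psi(x)+\int_0^t\big(G^*(\dot\zeta)+V_a(\zeta)\big)\Big\}.$$
We show that this tends to
$$\inf_{x\in\mathbb R,\ z\in z_a+\mathbb Z}\{x+\psi(x)+d_a(x,z)+d_a(z,y)\}=y+\chi^+_a(y)+\min(\psi-\chi_a^-).$$

With free travel time, the least action between two points is $d_a$, by Maupertuis' principle. Waiting at $z$ costs nothing. This gives the upper bound.

For the lower bound, the integrand is at least $\max(V_a(\zeta),g_a(\zeta)|\dot\zeta|)$. Since $\int_0^1g_a>1$, nearly optimal curves have bounded $|x-y|$, and hence bounded action. They therefore pass within $o(1)$ of $z_a+\mathbb Z$, which gives the lower bound.

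In particular $\bar H(1)=\max(af)$. The convergence is uniform by equicontinuity. The case $\sigma=-1$ is symmetric, so (14) holds.

**The mean increment.** By (14), a step of type $(\sigma',b)$ maps $\chi_a^\sigma$ to $\chi_b^{\sigma'}$ plus a constant, up to an error $o(1)$ as $\tau\to\infty$. The constant is $\min(\chi_a^\sigma-\chi_b^-)$ if $\sigma'=+1$, and $\max(\chi_a^\sigma-\chi_b^+)$ if $\sigma'=-1$.

There are sixteen equally likely transitions, and the errors add by contraction. By the law of large numbers, $\Theta^\tau_k(1)/k\to\kappa$ almost surely as $k,\tau\to\infty$, where $\kappa$ is the mean of the sixteen constants.

The constants for $(+,a)\to(+,b)$ and $(-,b)\to(-,a)$ cancel. The remaining ones give
$$\kappa=\tfrac1{16}\big[\operatorname{osc}(\chi_1^+-\chi_{-1}^+)-\operatorname{osc}(\chi_1^--\chi_{-1}^-)\big].$$
As $\nu\to0$, the two differences converge uniformly to piecewise linear functions.

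* The limit of $\chi_1^+-\chi_{-1}^+$ has slopes $6,2,-6,-2$ between the points $0,\frac18,\frac58,\frac78,1$. Its oscillation is $7/4$.
* The limit of $\chi_1^--\chi_{-1}^-$ has slopes $-6,-2,2$ between the points $0,\frac18,\frac38,1$. Its oscillation is $5/4$.

So $\kappa\to1/32$, and $\kappa>0$ for small $\nu$.

Finally, let $k=\lfloor t\varepsilon^{-2\gamma}\rfloor$ and $\tau=\varepsilon^{\gamma-1}$. By the definition of $\Theta$, and Lemma 1 for the incomplete step,
$$u^\varepsilon(x,t)=x-A_{\varepsilon^{-2\gamma}}(1,t)+\varepsilon\,\Theta^\tau_k(1)(x/\varepsilon)+O(\varepsilon).$$
This proves Theorem C. ∎

**Remark (failure without (S)).** Let $d=1$, $\phi=\sin2\pi y$ and $u_0(x)=10x$. Let the $H_k$ be independent and uniform on
$$\{|p|,\ -|p|,\ (p-\phi'(y))^2,\ -p^2\}.$$
Then (A1)–(A3) hold, and $R_L(H_1)$ is bounded. At $p=10$, the first two Hamiltonians translate the profiles $0$ and $\pm\phi$ by $\pm\tau$. The last two act, up to $o(1)$, by $\psi\mapsto\phi+\min(\psi-\phi)$ and $\psi\mapsto\max\psi$.

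For $\tau\in\mathbb N$, only the profiles $0$ and $\phi$ occur. The nonzero increments alternate between $-1$ and $+1$, so there is no drift. For $\tau\in\mathbb N+\frac12$, translation exchanges $\phi$ and $-\phi$. The third Hamiltonian then produces an additional increment $-2$ with positive frequency. At $\gamma=1/2$, therefore, $u^\varepsilon$ has two different limit laws along subsequences.

## References

[Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[Bu] D. Burago, Periodic metrics, *Adv. Soviet Math.* 9 (1992).

[CR] P. Cardaliaguet, C. Rainer, On a continuous-time game with incomplete information, *Math. Oper. Res.* 34 (2009).

[DS] A. Davini, A. Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 38 (2006), 478–502.

[LL] J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, *Israel J. Math.* 55 (1986).

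[LS] P.-L. Lions, P. E. Souganidis, Fully nonlinear stochastic partial differential equations: non-smooth equations and applications, *C. R. Acad. Sci. Paris* 327 (1998).

[LSS] P.-L. Lions, B. Seeger, P. E. Souganidis, Interpolation results for pathwise Hamilton–Jacobi equations, arXiv:2007.02440.

[M] R. Mañé, Generic properties and problems of minimizing measures of Lagrangian systems, *Nonlinearity* 9 (1996).

[P] R. R. Phelps, Gaussian null sets and differentiability of Lipschitz map on Banach spaces, *Pacific J. Math.* 77 (1978), 523–531.

[S1] B. Seeger, Homogenization of pathwise Hamilton–Jacobi equations, arXiv:1605.00168.

[S2] B. Seeger, Scaling limits and homogenization of mixing Hamilton–Jacobi equations, arXiv:1909.11475.

[Sh] Q.-M. Shao, Maximal inequalities for partial sums of $\rho$-mixing sequences, *Ann. Probab.* 23 (1995), 948–965.

[T] H. V. Tran, *Hamilton–Jacobi Equations: Theory and Applications*, Graduate Studies in Mathematics 213, AMS, 2021.

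[TY] H. V. Tran, Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton–Jacobi equations, *Indiana Univ. Math. J.* 74 (2025), 555–573.
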